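\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\st}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}[1]{\smallskip\noindent{\it #1.}\ }
\newcommand{\stopf}{\hfill$\Box$\medskip}
\newcommand{\A}{{\cal A}}
\begin{document}
\title{On the exponent of Poincar\'e recurrences in the separatrix map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in the separatrix map with large $\lambda$ and $k$ free
parameters, Poincar\'e recurrences obey $P(\tau)\ge c/\tau^{1+1/k}$ at all
times for a dense set of parameters. For Baire-generic parameters a decay
exponent, if it exists, is therefore at most $1+1/k$. The bound is $2$ when
only $\lambda$ varies and $3/2$ when the phase of the map varies too.
\end{abstract}
\pacs{05.45.-a, 05.45.Ac}
\maketitle

Chirikov and Shepelyansky \cite{reply}, answering the Comment \cite{comment} on
their Letter \cite{letter}, distinguish two regimes of Poincar\'e recurrences
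in generic area-preserving maps. Each raises a question of universality.

The first is the asymptotic law $P(\tau)\propto1/\tau^3$, inferred from scaling
near a critical golden curve. The second is a slower decay with exponent
$p\approx1.5$, which they observe in the separatrix map and regard as
intermediate. Later authors conjectured that the slower decay is itself
asymptotic and universal, with $p\approx1.57$ \cite{ck,afm} or $p=3/2$
\cite{ven}. Longer simulations gave $1.58$ for the standard map and $1.70$ for
the separatrix map \cite{fs}. These values come from numerical data, Markov
models and scaling arguments. The rigorous power laws known to us for smooth
area-preserving maps concern examples built to have neutral fixed points
\cite{lm,el,pss}. We know of none for the separatrix map.

Here both questions are treated rigorously for the map
\begin{equation}
\bar y=y+F(x),\qquad \bar x=x-\lambda\ln|\bar y| \pmod{2\pi}. \label{sm}
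\end{equation}
The case $F=\sin x$ is that of \cite{reply}. For an open set $\A$ of finite
area, let $P(\tau)$ be the fraction of $\A$ that does not return to $\A$ in
$\tau$ iterations. For (\ref{sm}) we take $\A=\{y\bar y<0\}$, which gives the
usual recurrences to the line $y=0$. Put
\[
p_-=\liminf_{\tau\to\infty}\frac{-\ln P(\tau)}{\ln\tau}.
\]
If the decay has an exponent $p$, then $p=p_-$. A set is {\it residual} if it
contains a countable intersection of open dense sets.

\st{Theorem 1} {\it Let $k\ge1$ and
$F=\sin x+\sum_{j=1}^{k-1}\omega_j\sin jx$. There are $\lambda_k$ and
$\omega_*>0$ such that, for a dense set of parameters in the region
$\lambda>\lambda_k$, $|\omega|<\omega_*$,
\begin{equation}
P(\tau)\ge c\,\tau^{-1-1/k}\qquad\mbox{for all }\tau\ge1, \label{main}
\end{equation}
with $c>0$ depending on the parameters. On a residual subset of the region,
$p_-\le1+1/k$.}

\st{Corollary} {\it Fix a sufficiently large $\lambda$. Consider the Banach
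space of real $2\pi$-periodic kicks of zero mean that are bounded and
holomorphic in a given strip. For a residual set of $F$ in a neighborhood of
$\sin x$, $p_-=1$.}
\medskip

Thus for $F=\sin x$ the law $1/\tau^3$ fails for a residual set of large
$\lambda$. For $k=2$ a rescaling of $y$ turns $\omega_1$ into the usual
constant phase in the equation for $\bar x$, and the bound $3/2$ excludes the
value $1.57$. With one more harmonic the bound is $4/3$, which excludes $3/2$.

The mechanism is not special to (\ref{sm}). Let $f_t$ be an analytic family of
invertible maps preserving area and orientation. A {\it web} consists of the
following orbits: a fixed saddle $Q$ with stable multiplier $\rho\in(-1,0)$; an
orbit of quadratic tangency of $W^u(Q)$ and $W^s(Q)$, with splitting distance
$\mu(t)$; periodic saddles $Q_1,\dots,Q_{N-1}$ with stable multipliers
$\sigma_j$; and transverse heteroclinic orbits from $Q$ to each $Q_j$ and back.
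The numbers $\theta_j=\ln|\sigma_j|/\ln|\rho|$ are its moduli. The web has
{\it rank $N$} if $d\mu,d\theta_1,\dots,d\theta_{N-1}$ are independent.

\st{Theorem 2} {\it Let a $k$-parameter family, $k\ge2$, have a web of rank $k$
at $t_0$. Suppose that for $t$ near $t_0$ the set $\A$ meets $W^u(Q)$ and
avoids a fixed neighborhood of the web. Then (\ref{main}) holds at parameters
arbitrarily close to $t_0$.}
\medskip

The closest earlier work in method is that of Gonchenko, Turaev and Shilnikov
\cite{gts} and Turaev \cite{tur}. From it we take the rescaling of return maps
to compositions of H\'enon maps, and the approximation of other maps by such
compositions. Moduli were used as control parameters in \cite{gst}. That theory
calls for an unlimited supply of parameters, as discussed in \cite{gm}. Here we
stay inside a given $k$-parameter family, by using the lengths of passages near
saddles as additional approximate parameters. We must also show that the sticky
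orbit so produced is connected with the return line.

We first describe this orbit (Lemma 1), then construct it (Lemmas 2--6), and
finally turn to the map (\ref{sm}). Analytic families are called close if they
are uniformly close on a complex neighborhood of the compact set under
consideration, so that their derivatives are close too.

Fix $k$ and put $q=2k+2$. Let an iterate $g$ of $f_t$ have a fixed point $O$
with multipliers near $e^{\pm2\pi i/q}$. Its resonant Birkhoff normal form is
\[
g(z)=e^{2\pi i/q}\Big\{z\exp\Big[i\sum_{j=1}^{k+1}c_j|z|^{2j-2}\Big]
+B\,(z^*)^{q-1}\Big\}+O(|z|^q).
\]
The real numbers $c_1,\dots,c_k$ are analytic functions of the $(2k-1)$-jet of
$g$ at $O$. In a $k$-parameter family we call $O$ a {\it trap} if
\[
c_1=\dots=c_k=0,\qquad |c_{k+1}|<|B|,\qquad
\det\frac{\partial(c_1,\dots,c_k)}{\partial t}\ne0 .
\]
Every nearby family then has a trap at a nearby parameter. An {\it outgoing
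curve} $\Gamma$ is the union of the forward images of an arc that starts at $O$
and is contracted to $O$ by $g^{-q}$. Such curves go back to McGehee \cite{mcg}.

\st{Lemma 1} {\it A trap has an outgoing curve whose compact pieces vary
continuously with the family. If the orbit of $O$ avoids the closure of $\A$
and this curve meets $\A$, then (\ref{main}) holds.}

\pf{Proof} Put $m=2k$ and $p=1+2/m$. The leading part of $g^q-{\rm id}$ is the
Hamiltonian field $q[ic_{k+1}z|z|^m+B(z^*)^{m+1}]$. Since $|c_{k+1}|<|B|$, it
has an invariant ray with outward motion. Take any such ray as the positive
$u$-axis. After a linear shear and a scaling, the Hamiltonian is
$u^{m+1}v+O(u^{m-1}v^3)$. For $|v|\le u$ the map $\phi=g^{-q}$ then satisfies
\begin{equation}
D\phi=1+(m+1)u^m\,[\,{\rm diag}(-1,1)+O(|v|/u+u)\,]. \label{der}
\end{equation}
In the horn $|v|\le u^{3/2}$, $0<u\le u_*$, with $u_*$ small, it reads
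\[
\bar u=u-u^{m+1}+O(u^{m+2}),\qquad \bar v=v+(m+1)u^mv+O(u^{m+2}).
\]
Points of the upper and lower sides leave the horn in one step, upward and
downward respectively. On a vertical segment of the horn, the points that first
leave upward and those that first leave downward form disjoint nonempty open
sets. Hence some point never leaves, and it tends to $O$.

By (\ref{der}), the inequality $|\Delta v|>|\Delta u|$ between two such orbits
would persist with $|\Delta v|$ increasing. This is impossible, so these points
form a Lipschitz graph $v(u)$. The number $u_*$ is uniform for nearby traps,
and a limit of points that never leave has the same property. Uniqueness
therefore gives continuity of the graph.

Start on a compact piece of the graph away from $O$. At each step $u^{-m}$
grows by $m+O(u)$, so $u_n^m=1/(mn)+O(n^{-1-1/m})$. Let $e_n$ be the distance
to a second orbit. While $e_n\le u_n/4$, (\ref{der}) gives
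\[
e_{n+1}\le e_n\,[\,1+(m+1)u_n^m(1+Cu_n^{1/2}+Ce_n/u_n)\,].
\]
Suppose $e_j/u_j\le\frac14(j/\tau)^p$ for $1\le j<n\le\tau$. Then the
correction terms have a bounded sum, so $e_n\le Ce_0n^{1+1/m}$ and
$e_n/u_n\le Ce_0n^p$. The induction closes if $e_0\le c\tau^{-p}$. Thus all
points within $c\tau^{-p}$ of this piece stay near $O$ for $\tau$ iterations of
$\phi$.

Take $u_*$ so small that these orbit segments, with their intermediate
iterates, avoid $\A$. Some disc centered on the graph is sent into $\A$ by an
iterate $f^{n_0}$. Its part within $c\tau^{-p}$ of the graph has area at least
$c'\tau^{-p}$. Sort these points by their time of first entry into $\A$. It
follows that the points of $\A$ whose previous $\tau$ iterates avoid $\A$ have
area at least $c'\tau^{-p}/n_0$. This area equals $|\A|P(\tau)$, because both
equal $|\bigcup_{j=0}^{\tau}f^j\A|-|\bigcup_{j=0}^{\tau-1}f^j\A|$.
\stopf

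We say that $\Gamma$ {\it crosses} $W^s(Q)$ if an arc of $W^s(Q)$ cuts some box
in two and an arc of $\Gamma$ inside the box has its ends on opposite sides.
Crossing persists under perturbation. It implies that {\it $\Gamma$ meets every
open set that $W^u(Q)$ meets}. Indeed, take a short arc in that set transverse
to $W^u(Q)$. By the inclination lemma its preimages accumulate on $W^s(Q)$, so
one of them separates the two ends.

We shall use Moser's normal form \cite{moser}. Near a saddle of an analytic
area-preserving family there are analytic canonical coordinates in which
$\bar\xi=\rho(\xi\eta)\xi$ and $\bar\eta=\eta/\rho(\xi\eta)$, with
$\rho(0)=\rho$. Since $\xi\eta$ is conserved, the $n$-th image of an arc
transverse to the stable axis at $\xi_*\ne0$ contains a graph
\begin{equation}
\xi=\rho^n[\,\xi_*+O(n|\rho|^n)\,]. \label{leaf}
\end{equation}
The error is holomorphic in $(\eta,t)$ on a fixed complex neighborhood. We call
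these graphs, and their analogues for preimages, {\it leaves}. At a tangency
point on the unstable axis, $W^s(Q)$ is a graph
$\xi=S(\eta)=\mu+\alpha(\eta-\eta^-)^2+\dots$ with $\alpha\ne0$. Other
definitions of the splitting change $\mu$ by a nonvanishing factor.

\st{Lemma 2} {\it Arbitrarily near a parameter $t_0$ with a web of rank $N$,
there is a parameter at which $Q$ has $N$ quadratic homoclinic tangencies,
arbitrarily near the web. The differentials of their splittings are independent
and span a space arbitrarily close to the span of
$d\mu,d\theta_1,\dots,d\theta_{N-1}$ at $t_0$.}

\pf{Proof} Leaves of $W^s(Q_1)$ accumulate on $S$. Choose one, $S'$, close to
$S$, and let $\mu'$ be its extremal value. By (\ref{leaf}) at $Q_1$, the
manifold $W^s(Q)$ has leaves $S_l=S'+\sigma_1^l(s+o(1))$, where
$s(\eta,t)\ne0$. By (\ref{leaf}) at $Q$, the manifold $W^u(Q)$ has leaves
$U_n=\rho^n(\xi_*+o(1))$. The extremal values of $S_l$ and of $S_{l+1}-U_n$ are
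\[
\mu'+\sigma_1^l(s+o(1)),\qquad
\mu'+\sigma_1^{l+1}(s+o(1))-\rho^n(\xi_*+o(1)),
\]
with $s$ taken at the vertex of $S'$. They coincide when
$\rho^n/\sigma_1^l=(\sigma_1-1)s/\xi_*+o(1)$. Choose the parity of $n$ to match
the signs, take logarithms, and let $n,l\to\infty$ with $n/l\to\theta_1(t_0)$.
The two tangency conditions become
\[
\mu'=o(1),\qquad \theta_1-\theta_1(t_0)=o(1),
\]
with errors small in $C^1$. These operations preserve the span of the
differentials on the solution set. The implicit function theorem gives two
independent tangencies. Keep the second, and repeat the construction with the
first and $Q_2$, and so on.
\stopf

Several tangencies lead to the {\it chain}
\begin{equation}
b_{i-1}x_{i-1}+b_ix_{i+1}=x_i^2+a_i,\qquad b_i\ne0, \label{chain}
\end{equation}
whose coefficients have period $N$. Its map $(x_0,x_1)\mapsto(x_N,x_{N+1})$
preserves area. There is an $R$, locally uniform in $(a,b)$, such that
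$|x_i|>\max(R,|x_{i-1}|)$ implies $|x_{i+1}|>2|x_i|$. Points that reach this
cone {\it escape}, and they form an open set. Consider the following statement.

\medskip\noindent
$(C_N)$: {\it For every $k$-dimensional subspace $V\subset{\mathbb R}^N$, after
a permutation of the coordinates if necessary, there are $a,b$ such that the
family of chains $(a+V,b)$ has a trap whose outgoing curve contains an escaping
point.}
\medskip

The subspace $V$ records the directions in which the $k$ true parameters act.

\st{Lemma 3} {\it Assume $(C_N)$, where $N\ge\max(k,2)$. Let a family with any
number of parameters have a web of rank $N$ at $t_0$. Let $V_0$ be a
$k$-dimensional space of parameter directions on which $(d\mu,d\theta)$ is
injective. Then for some $t$ arbitrarily near $t_0$, the subfamily $t+V_0$ has
a trap at $t$. Its orbit is arbitrarily near the web, and its outgoing curve
crosses $W^s(Q)$.}

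\pf{Proof} The property in $(C_N)$ is open in $(V,b)$, and the set of all $V$
is compact. So there is $d>0$, independent of $V$, such that it suffices to
reproduce the signs of a suitable $b$ and the numbers $\ln|b_i|$ to accuracy
$d$. Moving along $\mu=0$, we may assume that $\theta_1(t_0)$ is irrational.

Apply Lemma 2. The $i$-th tangency orbit defines a transition map from a
neighborhood of a point on the unstable axis to one on the stable axis:
\[
T_i(\xi,\eta)=\big(\Xi_i(\xi,\eta),\ [S_i(\eta)-\xi]/\tilde\beta_i(\xi,\eta)\big).
\]
At the tangency, area preservation gives
$\partial_\eta\Xi_i=\tilde\beta_i$. Call this number $\beta_i$. We join the
$T_i$ cyclically by passages of $n_i$ iterations near $Q$, and put
$\varepsilon_i=\rho^{n_i}$. We shall obtain the chain (\ref{chain}) with
\begin{equation}
b_i=\frac{\varepsilon_i\beta_i}{\delta\,(\alpha_i\alpha_{i+1})^{1/3}},\qquad
V=\{(\alpha_i^{-1/3}d\mu_i(s))_i:\ s\in V_0\}, \label{bV}
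\end{equation}
where $\delta$ is a common scale of the order of the $|\varepsilon_i|$.

{\it Adjusting $b$.} Replace each $S_i$ by a nearby leaf of $W^s(Q_1)$, and
adjust $t$ to restore the tangencies. Then replace that leaf by the
$(l+2j_i)$-th leaf of $W^s(Q)$ accumulating on it, with $j_i$ bounded and $l$
even and large. This needs a further change of $t$ by $O(|\sigma_1|^l)$. As
$l\to\infty$, the quantities $\alpha_i$ and $d\mu_i$ converge, and so does $V$.
Its limit fixes the order of the tangencies and the required $b$.

The number $\beta_i$ is the stretching of a vector tangent to $W^s(Q)$. The
passage near $Q_1$ makes it $\sigma_1^{l+2j_i}(\beta_i^*+o(1))$, with
$\beta_i^*\ne0$. By irrationality, a finite range of $j$, chosen before
applying Lemma 2, makes $2j\theta_1$ modulo $2$ as dense as we need. So we can
fix $j_i$, integers $m_i$ and then $l$, such that $n_i=n+m_i$ and
$\delta=|\rho|^n|\sigma_1|^l$ give the required signs and accuracy in
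(\ref{bV}) for all even $n$. Let $t_*$ be the resulting parameter, evaluate
$\delta$ there, and let $n\to\infty$.

{\it Rescaling.} Successive entry points $(\xi_i,\eta_i)$ of the maps $T_i$
satisfy
\begin{equation}
\xi_{i+1}=\varepsilon_i\zeta_i\,\Xi_i(\xi_i,\eta_i),\qquad
S_i(\eta_i)-\xi_i-\varepsilon_i\zeta_i\,\eta_{i+1}\tilde\beta_i(\xi_i,\eta_i)=0.
\label{pass}
\end{equation}
Here $\zeta_i=1+O(n\delta)$ is a holomorphic function of $\Xi_i\eta_{i+1}$, and
of $t$ for $|t-t_*|\le1/n$. Choose reference points $(\xi_i^0,\eta_i^0)$ at
which the first equations hold and the $\eta_i$-derivatives of the second
expressions vanish. Since $\alpha_i\ne0$, they exist within $O(\delta)$ of
$(0,\eta_i^-)$. There the second expression equals $\mu_i+r_i(t)$, with
$r_i=O(\delta)$ and $dr_i=O(n\delta)$. Put
\[
\eta_i=\eta_i^0+\delta\alpha_i^{-1/3}X_i,\qquad
\xi_i=\xi_i^0+\varepsilon_{i-1}\beta_{i-1}\delta\alpha_{i-1}^{-1/3}Z_i,\qquad
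a_i=\frac{\mu_i+r_i}{\delta^2\alpha_i^{1/3}} .
\]
For $t-t_*=O(\delta)$, Taylor's formula turns (\ref{pass}) into
\begin{equation}
\begin{aligned}
Z_{i+1}&=X_i+o(1)\,(|Z_i|+|X_i|+|X_{i+1}|),\\
b_{i-1}Z_i+b_iX_{i+1}&=X_i^2+a_i+o(1)\,(|Z_i|+|X_i|^2+|X_{i+1}|).
\end{aligned}\label{resc}
\end{equation}
This is uniform in the region $\xi_i=O(\delta)$,
$\eta_i-\eta_i^0=O(\delta^{1/4})$. The $d\mu_i$ are independent, so any given
$a$ is attained at some $t=t_*+O(\delta)$. On the parameters $t+\delta^2s$,
$s\in V_0$, the return maps converge on complex compact sets to the family
$(a+V,b)$. By $(C_N)$ and Lemma 1 they have a trap for large $n$. Its curve
$\Gamma$ reaches the cone $|X_i|>\max(R,|Z_i|)$, with $R$ as large as we wish.

{\it Crossing.} By (\ref{leaf}) and $\rho<0$, the manifold $W^s(Q)$ has leaves
on both sides of $S_i$ at distances of order $\delta^{1/2}$. One of these
parabolas cuts the strip $|\xi|\le C\delta$ in two arcs, at distances of order
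$\delta^{1/4}$ from $\eta_i^0$. Let $\Pi_i$ be the closed part of the strip
between them. Take $C$ so large that (\ref{pass}) always gives
$|\xi_{i+1}|<C\delta$.

Suppose that $\Gamma$ does not cross $W^s(Q)$. Consider an arc of $\Gamma$ that
starts on the orbit of the trap and lies in $\Pi_i$. Its next image starts
inside $\Pi_{i+1}$ and could leave only through one of the two arcs, so it lies
in $\Pi_{i+1}$. Hence the orbits of a short initial arc of $\Gamma$ obey
(\ref{resc}) forever and remain in the $\Pi_i$. But in the cone, (\ref{resc})
at least doubles $|X|$ at every step. This is a contradiction.
\stopf

We now prove $(C_N)$ by descending induction. The next lemma uses the
anti-integrable limit \cite{aa}. When some $b_i$ vanish, the chain splits into
finite cells. By the implicit function theorem for bounded sequences, every
sequence of simple solutions of the cells continues to an orbit when these
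$b_i$ are small. The linearized equations remain invertible, so the periodic
orbits are saddles and the connections between them are transverse. If one cell
has a double solution, elimination of all other variables leaves one scalar
equation with a nondegenerate extremum. For a homoclinic sequence this is the
equation for the intersection of $W^u$ and $W^s$. It describes a quadratic
tangency, with the extremal value as splitting.

\st{Lemma 4} {\it For $N\ge\max(k,2)$, $(C_{N+1})$ implies $(C_N)$.}

\pf{Proof} We find in the family (\ref{chain}) a web of rank $N+1$ such that
$(d\mu,d\theta)$ is injective on the $a$-directions and $W^u(Q)$ contains an
escaping point. Lemma 3 then gives the claim for every $V$.

Put $b_1=1$ and $b_i=\epsilon\hat b_i$ for $2\le i\le N$, with $\hat b_i$ near
$1$ and $\epsilon>0$ small. The parameters are $(a,\hat b)$. At $\epsilon=0$
the cells are single sites $x_i=\pm r_i$, where $r_i=\sqrt{-a_i}>0$ and
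$3\le i\le N$, and a block $x_2=x_1^2+a_1$, $x_1=x_2^2+a_2$. Consider the curve
in the $(a_1,a_2)$-plane on which the block has the double solution
$(-1/(2v^2),-v^2/2)$, with $v$ near $2$. The other two solutions and their
determinants $D=4x_1x_2-1$ are
\[
(x_1,x_2)_\pm=\Big(\frac1{2v^2}\pm v,\ \frac{v^2}2\pm\frac1v\Big),\qquad
D_\pm=\pm\frac{2(1\pm v^3)^2}{v^3}.
\]
Let $Q$ have the sign $-$ in all blocks and $+$ at all single sites. Putting
one block at the double solution gives a homoclinic tangency, with
$\mu=\mu_0(a_1,a_2)+O(\epsilon)$. The function $\mu_0$ vanishes on our curve
and $d\mu_0\ne0$.

An arc of $W^u(Q)$ is obtained by prescribing $x_1$ and solving the equations
with $i\le0$. If $x_1$ is a fixed number that does not solve the block, then
$x_2$ is bounded and $x_3$ is of order $1/\epsilon$. This point escapes, since
$R$ is bounded as $\epsilon\to0$.

For the $Q_j$ we use sign sequences of period $3N$. The trace of a periodic
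orbit is $(\prod b_i)^{-1}$ times a sum over sets of disjoint links. In each
term a chosen link contributes $-b_i^2$ and an uncovered site contributes
$2x_i$. Weak links thus enter the sum explicitly only at order $\epsilon^2$. In
particular the multipliers of $Q$ are negative.

At first order a weak link acts by shifting the adjacent cells. Write $x^L,x^R$
for the end variables of a cell. Let $\chi^L,\chi^R$ be the derivatives of
$\ln|D|$ with respect to a term added to the left side of its first or last
equation (\ref{chain}). For a single site $D=2x$ and
$\chi^L=\chi^R=1/(2r_i^2)$. For the block,
\[
\chi^L=4(2x_2^2+x_1)/D^2,\qquad \chi^R=4(2x_1^2+x_2)/D^2 .
\]
The unstable multiplier $\Lambda$ therefore satisfies
\[
\ln|\Lambda|=\sum_{\rm cells}\ln|D|-\sum\ln b_i
+\sum_{\rm weak\ links}b_i\,(\chi_C^Rx_{C'}^L+\chi_{C'}^Lx_C^R)+O(\epsilon^2),
\]
where $C,C'$ are the cells to the left and right of the link. Let $\Delta$
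denote the difference between the solutions $+$ and $-$ of the block. At $v=2$,
\[
\Delta x^L=4,\quad \Delta x^R=1,\quad
\Delta\chi^R=\tfrac{82}{729}-\tfrac{78}{343}<-0.1,\quad
0<\Delta\chi^L=\tfrac{104}{729}-\tfrac{24}{343}<0.1 .
\]

Form differences of $\ln|\Lambda|$ by changing one sign, and mixed second
differences by changing two adjacent signs. Divided by $-\ln|\rho|$, they are
linear combinations of moduli. This divisor tends to infinity as
$\epsilon\to0$, while its differential stays bounded. So it suffices to test
independence on the leading terms of the differences.

Changing one block gives $\ell=\ln|D_+/D_-|$. On our curve
$\ell=2\ln|(1+v^3)/(1-v^3)|$, so $(\mu_0,\ell)$ are local coordinates in the
$(a_1,a_2)$-plane. If $N=2$, two adjacent blocks give
$b_2(\Delta\chi^R\Delta x^L+\Delta\chi^L\Delta x^R)$, a nonzero multiple of
$b_2$. This is the third function we need.

If $N\ge3$, the block and site $3$ give $2b_2r_3\Delta\chi^R$. Changing site
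$i$, for $3\le i<N$, gives $2r_ib_{i-1}\chi^R+r_ib_i/r_{i+1}^2$, where $\chi^R$
belongs to the preceding cell. These $N-2$ functions have a nonsingular
triangular Jacobian in $(r_3,\dots,r_N)$. Together with $(\mu_0,\ell)$ they
have rank $N$ in $a$, and none contains $b_N$. Site $N$ and the next block give
$2b_Nr_N\Delta\chi^L$, which raises the rank to $N+1$. In both cases we can
select $N$ moduli with the required properties.
\stopf

\st{Lemma 5} {\it $(C_N)$ holds for some $N\ge\max(k,2)$.}

\pf{Proof} A {\it step} is a map
$(x,y)\mapsto(y,\ w^3y^2+\nu y+\gamma-x)$, and a {\it word} is a composition of
steps. The rotation $J(x,y)=(y,-x)$ is a step. Words form a group that contains
all quadratic shears and all affine maps of determinant one. Call a word
{\it proper} if all $w_i\ne0$. The substitution $x_i=X_i/w_i+{\rm const}$ turns
a proper word into a chain, and a shift of $a_i$ by $v_i$ corresponds to a
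shift of $\gamma_i$ by $w_iv_i$.

{\it Approximation.} Words approximate the flow of any polynomial Hamiltonian
on compact sets where the flow exists. This is a version of the approximation
theorems of \cite{al,tur}, and we include the argument. Consider the
polynomials whose Hamiltonian fields are velocities, at the identity, of
analytic curves of words of fixed length. They form a vector space that
contains $x$ and is invariant under composition with words. So it contains
polynomials of arbitrarily high degree. Forms of different degrees are
inequivalent irreducible representations of $SL_2$, so it contains all forms of
those degrees. By translation invariance it contains all polynomials. Euler's
product formula gives the approximation.

{\it A model.} Let $G_0$ be the time-one map of the Hamiltonian field
$\dot z=(z^*)^{q-1}$, $z=x+iy$, followed by the rotation through $2\pi/q$. It
is defined for $|z|<r_*=(q-2)^{-1/(q-2)}<1$. At the origin all $c_j=0$ and
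$B=1$. The rays $\arg z=2\pi j/q$ are outgoing, and on them $|G_0(z)|\to\infty$
as $|z|\to r_*$. Choose $z_0$ on one of them such that $G_0(z_0)$ is real and
exceeds $2^{18}$.

Compose $G_0$ with the maps $\Psi_j^{-1}\circ(x,y+\gamma_j)\circ\Psi_j$, where
$\Psi_j(x,y)=(x+y^{2j},y)$ and $1\le j\le k$. Up to sign these are the
time-$\gamma_j$ maps of the Hamiltonians $x+y^{2j}$. The fixed point moves by
$O(\gamma)$. The nonlinear terms of $G_0$ start at degree $2k+1$, so this shift
changes the $(2k-1)$-jet only by $O(\gamma^2)$. To first order, $c_j$ is thus a
nonzero multiple of $\gamma_j$, given by the angular mean of $y^{2j}$. We have
a trap with respect to $\gamma_1,\dots,\gamma_k$.

Replace $J^{-1}G_0$ and the $\Psi_j$ by close words, and write the $j$-th
translation as $J^{-1}$ followed by a {\it marked} step with $w_j=\nu_j=0$. We
obtain a word $G$ such that $JG$ has a trap. Its outgoing curve runs inside the
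unit disc up to a point near $z_0$. The word $G$ sends that point into the cone
${\cal K}=\{|y|>\max(|x|,2^{17})\}$.

{\it Escape.} We do not control $G$ outside the disc, so we modify the last
factor $J$. Let $H_\pm(x,y)=(y,\pm y^2-x)$. For even $n$ put $M=4^{2^n}$ and
\[
J_n=(H_-H_+)^{n/2}\circ(y,\ M^{-7}y^2-x)\circ H_+^n .
\]
We have $JH_+^{-1}J^{-1}=-H_+$ and $(-H_+)^2=H_-H_+$. Without the term
$M^{-7}y^2$, the second half would therefore retrace the first, and $J_n$ would
equal $J$. On the complex bidisc of radius $2$, the coordinates after $j$ steps
are at most $\frac12 4^{2^j}$. So the extra term is at most $M^{-5}$, and the
second half amplifies it by at most $\prod_{j\le n}4^{2^{j+1}}\le M^4$. Hence
$J_n\to J$ on the bidisc.

In ${\cal K}$, each $H_\pm$ gives $|\bar y|\ge y^2/2$. After $H_+^n$ we have
$|y|\ge2M^8$, and every later step of $J_n$ at least doubles $|y|$. So for a
proper $G$ with coefficients in a compact set and for large $n$, all points of
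$J_n{\cal K}$ escape under $J_nG$.

For all large $n$, the equations $c_1=\dots=c_k=0$ for $J_nG$ determine
$\gamma_1,\dots,\gamma_k$ as analytic functions of the other coefficients of
$G$. These functions are defined on a fixed small ball ${\cal B}$ about the
original values. Choose a proper point of ${\cal B}$ and then a large $n$. On a
nonempty open set ${\cal B}'\subset{\cal B}$ of proper words, the outgoing
curve of $J_nG$ contains an escaping point. Let $N$ be the length of $J_nG$.
Nothing so far depends on $V$.

{\it Unfolding.} Given $V$, permute the coordinates so that those at the marked
steps are coordinates on $V$. With $c=(c_1,\dots,c_k)$, the derivative of $c$
along $V$ is
\[
v\mapsto\sum_i w_iv_i\,\partial c/\partial\gamma_i .
\]
Its determinant is analytic on ${\cal B}$. The vectors
$\partial c/\partial\gamma_i$ depend on the marked $w_j$ only through $w_j^3$.
So in the Taylor series at the center of ${\cal B}$, the coefficient of
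$w_1\cdots w_k$ is $\det(\partial c/\partial\gamma_j)_{j\le k}\ne0$. Hence the
determinant cannot vanish on all of ${\cal B}'$.
\stopf

\pf{Proof of Theorem 2} By Lemmas 4 and 5, $(C_N)$ holds for $N=\max(k,2)$.
Lemma 3 gives a trap near the web whose outgoing curve crosses $W^s(Q)$. This
curve meets $\A$, and Lemma 1 applies.
\stopf

With one parameter the second tangency is supplied by time reversal. Products
of two H\'enon maps are known to arise in this way \cite{dggl}.

\st{Lemma 6} {\it Let a one-parameter family be reversed by an analytic
area-reversing involution $I$ that fixes $Q$. Suppose that on an interval
$\theta_1$ is nonconstant and that webs with the saddles $Q,Q_1$ and with
$d\mu\ne0$ occur densely. Then the interval contains a trap with $k=1$,
arbitrarily near one of these webs, whose outgoing curve crosses $W^s(Q)$.}

\pf{Proof} We first find a trap in the symmetric chain $N=2$, $a_1=a_2=a$,
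$b_1=1$, $b_2=e^3$, with $e>0$ small and $a=-3/4-\kappa e^2$. At $e=0$ a block
has the simple solution $x_1=x_2=3/2$, which we call far, and the triple
solution $x_1=x_2=-1/2$, which we call near. In a near block put
$x_{1,2}=-1/2\pm eu+e^2s$. The sum and difference of its equations give
\[
2s=u^2-\kappa+O(e),\qquad 2(u^3-\kappa u)=x_0-x_3+O(e).
\]
In the limit $u^3-\kappa u$ equals $0$ between two near blocks, and $\pm1$ next
to exactly one far block. In these variables the limiting system is triangular,
so the continuation argument used above applies.

Take $\kappa$ near $3/2^{2/3}$, where each equation $u^3-\kappa u=\pm1$ has a
double and a simple root. Let $Q$ and $Q_1$ consist of near blocks with
$u=\sqrt\kappa$ and $u=0$. Their traces are $(2\kappa-6u^2)/e+O(1)$, that is,
about $-4\kappa/e$ and $2\kappa/e$. Insert into $Q$ one far block, with the
double root before it and the simple root after it. This gives a quadratic
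tangency with $\partial\mu/\partial a\ne0$.

Along the tangency curve $\theta_1=1+(\ln2+o(1))/\ln|\rho|$. This tends to $1$
as $e\to0$ without being equal to $1$, so the web has rank $2$ somewhere. As in
Lemma 4, $W^u(Q)$ contains an escaping point; here we prescribe $x_1$ slightly
away from $-1/2$. Lemma 3 now gives an open interval of ratios $b_2/b_1$ for
which the symmetric chain, with parameter $a$, has a trap with escape.

Return to the given family, and choose a web near a parameter with irrational
$\theta_1$. Repeat the proof of Lemma 3 with $T_1$ and its mirror image
$T_2=IT_1^{-1}I$. When the stable leaf of $T_1$ is replaced, $\beta_1$ is
proportional to $\sigma_1^{l+2j}(1+o(1))$. The product $\beta_1\beta_2$
involves only derivatives of $I$ and has a nonzero limit. So $b_2/b_1$ is
asymptotically proportional to $\rho^{n_2-n_1}\sigma_1^{-2l-4j}$, and can be
placed in the required interval. We use the parameter to set $a_1$.

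It remains to show that $a_2-a_1\to0$. The mirror image of a passage through
$T_1$, with its two adjacent links, is a passage through $T_2$ with the same
links. Bounded rescaled variables correspond to distances $O(\delta)$ from the
tangency points, so they stay bounded under $I$. By (\ref{resc}), $a_2$ is
bounded. In any subsequential limit, $I$ acts on the first variable by
$X\mapsto\varkappa X+c$ and on the second by the inverse map. Comparing the two
equations (\ref{chain}) gives the identity
\[
X^2+a_1-c\,(b_1+b_2)=\varkappa\,[(\varkappa X+c)^2+a_2].
\]
Hence $\varkappa=1$, $c=0$ and $a_2=a_1$. The rest of the proof of Lemma 3 is
unchanged.
\stopf

We now turn to (\ref{sm}), with $F$ in a small $C^3$-neighborhood of $\sin x$.
We fix a small $h>0$ and then take $\lambda$ large. Constants $C$ do not depend
on $h$ or $\lambda$. For $y>0$ the map can be written as
\begin{equation}
F(x_n)=y_{n+1}-y_n,\qquad y_n=Y_ne^{(x_{n-1}-x_n)/\lambda},\qquad
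Y_n=e^{2\pi m_n/\lambda}, \label{code}
\end{equation}
with integers $m_n$, which are kept fixed when the parameters vary. The
anti-integrable description of this map is reviewed in \cite{bt}.

Call a sequence admissible if $h/2\le Y_n\le5$ and $|Y_{n+1}-Y_n|\le0.9995$.
Use the branch of $F^{-1}$ close to $\arcsin$. Then
$x_n=F^{-1}(y_{n+1}-y_n)$ is a contraction with constant $C/\lambda$. It has a
unique solution, and a change of the data affects the solution $j$ sites away
by $O((C/\lambda)^j)$. Periodic sequences give saddles, all transversally
connected with each other. Let $Q$ be given by a constant sequence with
$Y\in[2,3]$. Its trace is $2-\lambda F'/Y<-2$.

The half-sequences $n\ge1$ and $n\le0$ can be solved separately for any
$x_0\in[-2,2]$. They give curves $y_1=\Phi^+(x_0)$ and $y_0=\Phi^-(x_0)$, which
differ from the constants $Y_1$ and $Y_0$ by $O(1/\lambda)$ in $C^2$. The
function $\Phi^-+F-\Phi^+$ has a nondegenerate maximum near $\pi/2$. Call its
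value $\mu$. If both half-sequences end in that of $Q$ and $\mu=0$, we have a
quadratic homoclinic tangency.

\st{Lemma 7} {\it For all such $F$ and all large $\lambda$ there are two
admissible half-sequences with $\mu=0$, $Y_0=h+O(1/\lambda)$ and
$Y_1=\max F+h+O(1/\lambda)$.}
\medskip

This plays the role of the thickness argument of Newhouse, which Duarte
\cite{dua} applied to the standard map. Here the choices must also keep $y$ in
a bounded interval.

\pf{Proof} We work with finite half-sequences ended by a real {\it end value}.
In the forward direction we prescribe $Y_1,\dots,Y_n$ and the exact value of
$y_{n+1}$, and likewise in the backward direction. To {\it extend} a
half-sequence, we replace its end value by the nearest number
$e^{2\pi m/\lambda}$ and append a new end value. The new value is larger if the
old one is below $5/2$, and smaller otherwise. The jump is either $0.6$ (fast)
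or $0.999$ (slow). Each end value will be adjusted once, by a small amount,
before it is rounded. All $y_j$ except $y_0$ will lie in $[0.9,4]$.

Let $s^\pm$ be the absolute derivative of $\Phi^\pm$ with respect to its end
value. At fixed $x_0$, differentiation of (\ref{sm}) gives inductively
\[
\partial x_j/\partial y_{j+1}=O(1),\qquad
\partial y_{j+1}/\partial y_j=-\lambda F'(x_j)/y_j+O(1).
\]
Thus $1/s^+$ is the product of the absolute values of the latter factors. The
same holds for $s^-$, with $F'(x_{j-1})$ in place of $F'(x_j)$. Apart from the
first backward one, a fast factor lies between $0.17\lambda$ and $\lambda$, and
a slow factor between $0.01\lambda$ and $0.06\lambda$. Influences decay
exponentially along the sequence. So the product over a given stretch changes
by at most a factor $C$ when $x_0$, the end value or later entries are varied.

After a forward extension, $y_{n+1}$ differs from the old end value by a
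relative amount $O(1/\lambda)$, for every $x_0$. By uniqueness the new curve
lies between the two old curves with these end values. Hence the extension
changes $\mu$ by at most $Cs^+/\lambda$. A backward extension changes it by at
most $Cs^-/\lambda$. Also $\mu$ is monotone in each end value, with rate at
least $s^\pm/C$.

Start with the end values $y_0=h$ and $y_1=\max F+h$, so that $\mu=0$ and
$s^\pm=1$. A {\it round} has two moves. First extend forward, and restore
$\mu=0$ with the backward end value. Then extend backward, and restore $\mu=0$
with the new forward end value.

In the first round take the backward jump slow. The first adjustment is
$O(1/\lambda)$. Rounding $y_0$ changes $\mu$ by only $O(h/\lambda)$, so the
second adjustment is $O(h)$. Afterwards $s^+$ is of order $1/\lambda$ and $s^-$
is of order $h/\lambda$.

In later rounds take the forward jump fast and the backward jump slow if
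$hs^+/s^->1$, and the opposite otherwise. One round changes this ratio by a
bounded factor. A run of $j$ rounds of the same kind moves it toward $1$ by a
factor at least $2^j/C$. So it stays in $[1/C,C]$. The two adjustments in a
round are then at most
\[
Cs^+/(\lambda s^-)\le C'/(h\lambda)\qquad\mbox{and}\qquad Cs^-/s^+\le C'h,
\]
with $s^\pm$ taken at the start of the round. Both are small, so the process
continues forever. The curves converge, and $\mu=0$ in the limit.
\stopf

\pf{Proof of Theorem 1} Cut the sequences of Lemma 7 far out, and lead both to
$Q$ by admissible jumps. This makes $|\mu|$ arbitrarily small. By (\ref{code}),
uniformly in the place of the cut,
\[
\frac{\partial\mu}{\partial\omega_1}=\sin x_0+O(1/\lambda),\qquad
\frac{\partial\mu}{\partial\lambda}
=\frac{Y_1\ln Y_1-Y_0\ln Y_0}{\lambda}+O(\lambda^{-2}).
\]
The first derivative is close to $1$. The second is positive when $F=\sin x$.
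So quadratic homoclinic tangencies with $d\mu\ne0$ occur densely, for every
$k$. All orbits of our webs have $y\ge h/3$ at all times, so they stay away
from $\A$. The arc $y=\Phi^-(x)$ of $W^u(Q)$ meets $\A$ at $x=-\pi/2$.

Next we show that the differentials of the moduli span all parameter covectors.
Suppose that a variation $(\delta\lambda,\delta F)$ leaves all moduli
stationary. Then $\delta L=\varkappa L$ for all our saddles, where
$L=\ln|\Lambda|$ and $\varkappa$ is a common constant. For a fixed point put
$K=\lambda F'(0)/Y$. Then $K=4\cosh^2(L/2)$, so
\[
\delta\ln[\lambda F'(0)]+2\pi m\,\delta\lambda/\lambda^2
=\delta\ln K=\varkappa L\tanh(L/2).
\]
The left side is affine in $m$, hence in $\ln K$. The function $L\tanh(L/2)$ is
strictly concave in $\ln K$, since its derivative is $1+L/\sinh L$. Three fixed
points therefore give $\varkappa=0$ and $\delta\lambda=0$.

Now take sequences of period two with values $Y,Y'$, and put
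$x=F^{-1}(Y'-Y)$. As $F$ is odd,
$L=\ln(\lambda^2/YY')+2\ln F'(x)+O(1/\lambda)$, also after differentiation in
$\omega$. Hence
\[
0=\delta L=2(\delta F/F')'(x)+O(|\delta\omega|/\lambda).
\]
These points $x$ are $O(1/\lambda)$-dense in $[-1,1]$. The linear map
$\delta\omega\mapsto(\delta F/F')'$ is injective, because $\delta F/F'$ is odd
and analytic. Its domain has finite dimension, so $\delta\omega=0$ for
$\lambda>\lambda_k$.

For $k\ge2$ we can thus complete $d\mu$ to a basis by $k-1$ moduli, and
Theorem 2 applies. For $k=1$ some modulus is nonconstant, and
$I(x,y)=(-x,y+\sin x)$ reverses the map and fixes $Q$. Lemmas 6 and 1 apply.
This proves (\ref{main}) on a dense set.

For fixed $\tau$, $P(\tau)$ is continuous in the parameters, since the singular
line and the boundary of $\A$ have zero area. So for each $n$, the parameters
with $P(\tau)>\tau^{-1-1/k}/\ln\tau$ for some $\tau>n$ form an open dense set.
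On the intersection of these sets $p_-\le1+1/k$.
\stopf

\pf{Proof of the Corollary} The density of tangencies used only a change of the
amplitude of $\sin x$, and its threshold in $\lambda$ does not depend on $k$.
At such a tangency choose saddles $Q_1,\dots,Q_k$ so that each $Q_j$ visits a
value $x^{(j)}$ not visited by $Q,Q_1,\dots,Q_{j-1}$. This is possible because,
by (\ref{code}), finitely many values of $x$ allow only finitely many of our
periodic points.

Take a trigonometric polynomial $\delta F_j$ of zero mean that vanishes at all
values of $x$ visited by these saddles and by $Q$. Let its derivative be $1$ at
$x^{(j)}$ and $0$ at the others. The orbits do not move. Each visit to
$x^{(j)}$ contributes $(1+O(1/\lambda))/F'(x^{(j)})>0$ to $\delta L$. So the
matrix $d\theta_i(\delta F_j)$ is triangular and nonsingular.

Hence some $k$-dimensional family of kicks through $F$ has a web of rank $k$.
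As before, $p_-\le1+1/k$ on a residual set. Intersecting over $k$ gives
$p_-\le1$. Conversely, $F$ has zero mean, so Moser's twist theorem gives
invariant curves at large $|y|$. The orbits of $\A$ then fill a finite area, and
Kac's formula gives $\sum_\tau P(\tau)<\infty$. Since $P$ is monotone,
$p_-\ge1$.
\stopf

These results concern large $\lambda$ and genericity in the sense of Baire.
They do not cover the particular value $\lambda=3.1819316$ of \cite{reply}, and
they do not contradict the local scaling near a critical golden curve. The
slower decay comes from other orbits, and our proof gives no estimate of the
time at which it becomes visible. A residual set can have zero measure, so a
universal exponent for almost all parameters remains possible. That question,
and upper bounds on $P(\tau)$ beyond Kac's, are open.

\end{document}
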